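\documentclass[a4paper,UKenglish]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\title{Subpower membership in 2-nilpotent algebras via linear closures}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Algebraic complexity theory}
\keywords{subpower membership problem, Mal'tsev algebra, nilpotence}

\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\algA}{\mathbf{A}}
\newcommand{\algL}{\mathbf{L}}
\newcommand{\algU}{\mathbf{U}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\comP}{\mathsf{P}}
\DeclareMathOperator{\SMP}{SMP}
\DeclareMathOperator{\Sg}{Sg}

\begin{document}

\maketitle

\begin{abstract}
The subpower membership problem $\SMP(\algA)$ is the task of deciding whether some given tuples over a finite algebra $\algA$ generate another given tuple. Kompatscher proved that it is in $\comP$ if $\algA$ is a Mal'tsev algebra with a central series $0_\algA<\rho<1_\algA$ such that $|\algA/\rho|$ is a prime not dividing the size of the $\rho$-blocks. We give a short proof of this theorem. For any finite algebra in a finite language, a greedy algorithm computes the linear span of the indicator vectors of a subpower. Under the coprimality assumption, one averaging argument shows that this span determines the subpower. In a finite language, the proof does not need $|\algA/\rho|$ to be prime.
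\end{abstract}

\section{Introduction}

Whether a vector lies in the span of some other vectors is decided by Gaussian elimination. The \emph{subpower membership problem} $\SMP(\algA)$ poses the same question over an arbitrary finite algebra $\algA$: does a tuple $\tup b\in A^k$ lie in the subalgebra of $\algA^k$ generated by $\tup a_1,\ldots,\tup a_n$? There are algebras for which this is EXPTIME-complete \cite{kozik}. For Mal'tsev algebras it is in $\mathsf{NP}$ \cite{mayr}, and Willard \cite{willard} asked whether it is even in $\comP$ (see also \cite{IMMVW}). Positive answers are known for groups and rings \cite{willard}, for supernilpotent algebras \cite{mayr}, and for algebras in residually small varieties \cite{BMS}.

These results do not cover all 2-nilpotent algebras. Kompatscher \cite[Theorem 20]{kompatscher} settled the case of a central series $0_\algA<\rho<1_\algA$ in which $|\algA/\rho|$ is a prime $p$ and the $\rho$-blocks have size coprime to $p$. His proof first reduces $\SMP(\algA)$ to a problem about the \emph{difference clonoid} of $\algA$. This step uses Mayr's algorithm for supernilpotent algebras, an interpolation theorem from higher commutator theory \cite{AM}, and compact representations that carry defining circuits. The proof then constructs generating sets for the clonoid in every arity. Two later papers extend the result along the same route, with more structure theory of clonoids. Wynne \cite{wynne} treats the coprime case in which $\algA/\rho$ is a product of pairwise non-isomorphic simple algebras, building on \cite{MW}. Fioravanti, Kompatscher and Rossi \cite{FKR} treat quotients that are polynomially equivalent to a vector space.

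In this paper we reprove Kompatscher's theorem (Theorem \ref{theorem:main}) without the reduction, and without any of the tools it rests on. We encode a tuple $\tup x\in A^k$ by its indicator vector, which has one entry for each statement ``$\tup x(i)=a$''. The proof then consists of two observations.
\begin{bracketenumerate}
\item Every operation is multilinear in this encoding. So the span of the indicator vectors of a subpower can be computed greedily, for any finite algebra in a finite language (Lemma \ref{lemma:greedy}).
\item If $|\algA/\rho|$ is coprime to the size of the $\rho$-blocks, then a tuple lies in a subpower as soon as its indicator vector lies in this span (Lemma \ref{lemma:closed}).
\end{bracketenumerate}
We only import the standard description of 2-nilpotent algebras as wreath products, and the fact that linear systems over $\Z_q$ can be solved efficiently. In a finite language, (1) and (2) already finish the proof, for all 2-nilpotent algebras with coprime factors (Theorem \ref{theorem:coprime}). To our knowledge this generality is new. The statement in \cite{kompatscher} does not exclude infinite languages, and one further lemma takes care of those.

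The ingredients have precedents. The greedy procedure in (1) is the one used to decide equivalence of weighted tree automata \cite{seidl}, and it is close to Willard's treatment of groups with multilinear operations \cite{willard}. Describing a relation by linear equations in its indicator vectors is familiar from the sparsification of constraint satisfaction problems, under the name of \emph{Abelian embeddings} \cite{CJP,BGJLW}. The averaging in (2) is modelled on the proof of the Schur--Zassenhaus theorem for an Abelian normal subgroup. Our contribution is to combine these ideas into an algorithm for $\SMP(\algA)$.

Section \ref{sect:prelim} fixes the notation. Section \ref{sect:closure} proves (1), and Section \ref{sect:coprime} proves (2). In Section \ref{sect:languages} we remove the assumption on the language and obtain the main theorem. Section \ref{sect:discussion} records two further consequences of the method.

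\section{Preliminaries} \label{sect:prelim}

Tuples are written in bold, and $\tup x(i)$ is the $i$-th entry of $\tup x$. Operations are applied to tuples coordinate-wise.

\subsection{Algebras and subpowers}

A \emph{subpower} of an algebra $\algA$ is a subset of some $A^k$ that is invariant under the operations of $\algA$. We write $\Sg_{\algA^k}(\tup a_1,\ldots,\tup a_n)$ for the smallest subpower containing $\tup a_1,\ldots,\tup a_n$. For a fixed finite algebra $\algA$ we consider the following problem.

\medskip
\noindent $\SMP(\algA)$\\
\textsc{Input:} $\tup a_1,\ldots,\tup a_n,\tup b\in A^k$, where $n,k\geq 1$.\\
\textsc{Question:} Does $\tup b$ belong to $\Sg_{\algA^k}(\tup a_1,\ldots,\tup a_n)$?
\medskip

A \emph{Mal'tsev algebra} is an algebra with a term $m$ that satisfies $m(x,x,y)=m(y,x,x)=y$. We always fix one such term $m$.

\subsection{Wreath products}

We use the commutator of \cite{FM}. A chain of congruences $0_\algA=\alpha_0\leq\cdots\leq\alpha_s=1_\algA$ is a \emph{central series} if $[\alpha_i,1_\algA]\leq\alpha_{i-1}$ for all $i\geq 1$. In particular, $0_\algA\leq\rho\leq 1_\algA$ is a central series if and only if $\rho$ is \emph{central}, i.e.\ $[\rho,1_\algA]=0_\algA$, and $\algA/\rho$ is Abelian. Abelian Mal'tsev algebras are \emph{affine} \cite{herrmann}. This means that the domain carries an Abelian group such that $m(x,y,z)=x-y+z$, and every term operation is the sum of a group homomorphism and a constant.

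\begin{theorem}[{\cite[Proposition 7.1]{FM}}] \label{theorem:wreath}
Let $\rho$ be a central congruence of a Mal'tsev algebra $\algA$, and let $\algU=\algA/\rho$. Then there is an affine algebra $\algL$ in the variety of $\algA$, and an identification of $A$ with $L\times U$, such that every $n$-ary term $t$ acts by
\begin{equation} \label{eq:wreath}
t^{\algA}((l_1,u_1),\ldots,(l_n,u_n))=\bigl(t^{\algL}(l_1,\ldots,l_n)+\hat t(u_1,\ldots,u_n),\ t^{\algU}(u_1,\ldots,u_n)\bigr)
\end{equation}
for some map $\hat t\colon U^n\to L$.
\end{theorem}

(The proposition in \cite{FM} is phrased for the center. Its proof applies to any central congruence, and it is used in this form in \cite{kompatscher}.) We write $\algA=\algL\otimes\algU$ and speak of a \emph{wreath product}. The $\rho$-blocks have size $|L|$.

For $\tup x\in A^k$ let $\ell(\tup x)\in L^k$ and $u(\tup x)\in U^k$ be its two components. For $\tup e\in L^k$ let $\tup x+\tup e$ be the tuple with components $\ell(\tup x)+\tup e$ and $u(\tup x)$. By \eqref{eq:wreath}, adding $\tup e$ to the first argument of $m$ adds $\tup e$ to its value. Hence
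\begin{equation} \label{eq:shift}
m(\tup y+\tup e,\tup y,\tup z)=\tup z+\tup e \qquad\text{for all }\tup y,\tup z\in A^k,\ \tup e\in L^k.
\end{equation}

\section{Linear closures} \label{sect:closure}

In this section $A$ is any finite set, and $q=|A|$.

\begin{definition}
A map $g$ from $A^k$ to a $\Z_q$-module is \emph{separable} if it can be written as $g(\tup x)=\sum_{i=1}^k g_i(\tup x(i))$. The \emph{linear closure} $\overline X$ of $X\subseteq A^k$ is the set of all $\tup b\in A^k$ such that every separable map that vanishes on $X$ also vanishes at $\tup b$.
\end{definition}

Clearly $X\subseteq\overline X$, and $X\subseteq Y$ implies $\overline X\subseteq\overline Y$. A map $g\colon A^k\to G^k$ is separable whenever each entry $g(\tup x)(i)$ depends only on $\tup x(i)$. So is its composition with a quotient map $G^k\to G^k/H$.

The \emph{indicator vector} $\chi(\tup x)\in\Z_q^{\{1,\ldots,k\}\times A}$ has entry $1$ at the positions $(i,\tup x(i))$, and $0$ elsewhere. Let $\langle\chi(X)\rangle$ be the span of the indicator vectors of the elements of $X$.

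\begin{observation} \label{observation:span}
We have $\tup b\in\overline X$ if and only if $\chi(\tup b)\in\langle\chi(X)\rangle$. In particular, given $\tup b$ and a list of the elements of $X$, we can test $\tup b\in\overline X$ in polynomial time.
\end{observation}

\begin{proof}
A separable map $g$ is the composition of $\chi$ with the linear map that sends the unit vector at $(i,a)$ to $g_i(a)$. This proves ``if''. For ``only if'', use the separable map $\tup x\mapsto\chi(\tup x)+\langle\chi(X)\rangle$. The test is a system of linear equations over $\Z_q$, which can be solved in polynomial time \cite{KB}.
\end{proof}

\begin{lemma} \label{lemma:greedy}
Let $\algA$ be a finite algebra in a finite language. Given $\tup a_1,\ldots,\tup a_n\in A^k$, we can compute in polynomial time a set $S$ with
$S\subseteq\Sg_{\algA^k}(\tup a_1,\ldots,\tup a_n)\subseteq\overline S$.
\end{lemma}

\begin{proof}
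Start with $S=\{\tup a_1,\ldots,\tup a_n\}$. As long as there are a basic operation $f$ and $\tup s_1,\ldots,\tup s_r\in S$ with $f(\tup s_1,\ldots,\tup s_r)\notin\overline S$, add one such tuple to $S$. The first inclusion holds throughout. Each addition at least doubles the size of the group $\langle\chi(S)\rangle\leq\Z_q^{kq}$, so there are at most $kq\log_2 q$ additions. As the language is fixed and finite, each round takes polynomially many tests from Observation \ref{observation:span}.

For the second inclusion it suffices to show that the final $\overline S$ is a subpower. Let $f$ be an $r$-ary basic operation, and let $g$ be a separable map vanishing on $S$. Since the algorithm has stopped, $g(f(\tup x_1,\ldots,\tup x_r))=0$ for all $\tup x_1,\ldots,\tup x_r\in S$. This expression is separable in each argument when the others are fixed, because $f$ acts coordinate-wise. So we may enlarge the range of the arguments from $S$ to $\overline S$, one argument at a time, and the expression remains $0$. As $g$ was arbitrary, $f$ maps $\overline S^{\,r}$ into $\overline S$.
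\end{proof}

\section{Subpowers of coprime wreath products} \label{sect:coprime}

Let $\algA=\algL\otimes\algU$ be a finite Mal'tsev algebra with $\algU$ affine, and let $C\subseteq A^k$ be a non-empty set invariant under $m$. Then $u(C)$ is closed under $x-y+z$, so it is a coset of a subgroup $W\leq U^k$. We also associate to $C$ its set of differences
\[ N=\{\tup e\in L^k\mid \tup y,\ \tup y+\tup e\in C\text{ for some }\tup y\}. \]
It is the counterpart, for a single relation, of the difference clonoid in \cite{kompatscher}.

\begin{observation} \label{observation:N}
We have $C+N=C$, and $N$ is a subgroup of $L^k$.
\end{observation}

\begin{proof}
If $\tup y,\tup y+\tup e\in C$, then \eqref{eq:shift} gives $\tup z+\tup e\in C$ for every $\tup z\in C$. So $C+N=C$. Hence the finite non-empty set $N$ is closed under addition.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma} \label{lemma:closed}
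If $|L|$ and $|U|$ are coprime, then $\overline C=C$.
\end{lemma}

\begin{proof}
Let $\tup b\in\overline C$. Both $U^k/W$ and $L^k/N$ are $\Z_q$-modules, as $q=|L|\cdot|U|$. For $\tup v\in u(C)$, the separable map $\tup x\mapsto u(\tup x)-\tup v+W$ vanishes on $C$, and so at $\tup b$. Thus $u(\tup b)\in u(C)$, that is, $\tup b=\tup y+\tup e$ for some $\tup y\in C$ and $\tup e\in L^k$. It remains to show that $\tup e\in N$.

Choose $T\subseteq C$ such that $u$ maps $T$ bijectively onto $u(C)$, and define $g\colon A^k\to L^k/N$ by
\[ g(\tup x)=\sum_{\tup z\in T}\bigl(\ell(m(\tup x,\tup y,\tup z))-\ell(\tup z)\bigr)+N. \]
The $i$-th entry of the sum depends only on $\tup x(i)$, so $g$ is separable.

Let $\tup x\in C$. The map $\tup z\mapsto m(\tup x,\tup y,\tup z)$ preserves $C$ and translates the $U$-component by $u(\tup x)-u(\tup y)\in W$. So there is a permutation $\sigma$ of $T$ such that $m(\tup x,\tup y,\tup z)$ and $\sigma(\tup z)$ have the same $U$-component for all $\tup z\in T$. Both lie in $C$, so their $L$-components agree modulo $N$. Summing over $\tup z\in T$ gives $g(\tup x)=0$.

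Thus $g$ vanishes on $C$, and therefore $g(\tup b)=0$. On the other hand, $m(\tup b,\tup y,\tup z)=\tup z+\tup e$ by \eqref{eq:shift}, so $g(\tup b)=|T|\,\tup e+N$. Now $|T|=|W|$ divides $|U|^k$, and so is invertible modulo $|L|$. Hence $\tup e\in N$, and $\tup b\in C$ by Observation \ref{observation:N}.
\end{proof}

The set $T$ may be exponentially large, but the algorithm never computes it.

\begin{theorem} \label{theorem:coprime}
Let $\algA$ be a finite Mal'tsev algebra in a finite language. If $\algA$ has a central series $0_\algA\leq\rho\leq1_\algA$ such that $|\algA/\rho|$ is coprime to the size of the $\rho$-blocks, then $\SMP(\algA)\in\comP$.
\end{theorem}

\begin{proof}
Write $\algA=\algL\otimes\algU$ by Theorem \ref{theorem:wreath}. Let $B=\Sg_{\algA^k}(\tup a_1,\ldots,\tup a_n)$, and compute $S$ as in Lemma \ref{lemma:greedy}. By Lemma \ref{lemma:closed} we have $B\subseteq\overline S\subseteq\overline B=B$. So $\tup b\in B$ if and only if $\tup b\in\overline S$, which we can test by Observation \ref{observation:span}.
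\end{proof}

\section{Infinite languages} \label{sect:languages}

If $|U|$ is prime, then an infinite language can be replaced by a finite one. This fact is not new; see \cite{wynne}, where finite generation of the term clone is derived from \cite{MW}. We include a direct proof. Its identity \eqref{eq:lines} is a closed form of the cancellation argument in \cite[Section 5]{kompatscher}.

\begin{lemma} \label{lemma:binary}
Let $\algA=\algL\otimes\algU$ be a finite Mal'tsev algebra, where $\algU$ is affine of prime size $p$ and $p\nmid|L|$. If a non-empty set $C\subseteq A^k$ is invariant under $m$ and all binary term operations of $\algA$, then it is a subpower of $\algA$.
\end{lemma}

\begin{proof}
Identify $U$ with $\Z_p$, and let $W$ and $N$ be as in Section \ref{sect:coprime}. Let $f(x_0,\ldots,x_n)$ be a term, where $n\geq1$ after adding dummy variables. Define $h=h_n$ by
\[ h_0=f(x_0,\ldots,x_0),\qquad h_j=m\bigl(f(x_0,\ldots,x_0,x_j,x_0,\ldots,x_0),\,h_0,\,h_{j-1}\bigr), \]
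where $x_j$ stands in its original position. Then $h$ preserves $C$. Since $\algL$ and $\algU$ are affine, $h^\algL=f^\algL$ and $h^\algU=f^\algU$. By \eqref{eq:wreath}, $f$ and $h$ therefore differ on $\algA$ only by $\hat f-\hat h$. For $v\in\Z_p$ and $\tup d\in\Z_p^n$ put
\[ \hat r(v;\tup d)=(\hat f-\hat h)(v,\,v+\tup d(1),\ldots,v+\tup d(n)). \]
As $f$ and $h$ agree on constant tuples, $\hat r(v;\tup 0)=0$.

Let $P$ contain one generator of each one-dimensional subspace of $\Z_p^n$. With $\tup a$ ranging over $\Z_p^n$, and $\cdot$ denoting the inner product, we have
\begin{equation} \label{eq:lines}
p^{n-1}\,\hat r(v;\tup d)=\sum_{\tup c\in P}\Bigl(\ \sum_{\tup a\cdot\tup c=1}\hat r\bigl(v;(\tup a\cdot\tup d)\,\tup c\bigr)-\sum_{\tup a\cdot\tup c=0}\hat r\bigl(v;(\tup a\cdot\tup d)\,\tup c\bigr)\Bigr).
\end{equation}
Indeed, for $\tup d=\tup 0$ all terms vanish. Otherwise $\tup d$ is a multiple of exactly one $\tup c\in P$, whose bracket equals $p^{n-1}\hat r(v;\tup d)-p^{n-1}\hat r(v;\tup 0)$. For every other $\tup c$, the product $\tup a\cdot\tup d$ takes each value $p^{n-2}$ times in both inner sums, so they cancel.

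Now let $\tup x_0,\ldots,\tup x_n\in C$, $\tup v=u(\tup x_0)$ and $\tup w_j=u(\tup x_j)-\tup v\in W$. Then
\[ f(\tup x_0,\ldots,\tup x_n)=h(\tup x_0,\ldots,\tup x_n)+\hat r(\tup v;\tup w_1,\ldots,\tup w_n), \]
so by Observation \ref{observation:N} we need the last summand to lie in $N$. Apply \eqref{eq:lines} in each coordinate. As $p\nmid|L|$ and $\sum_j\tup a(j)\tup w_j\in W$, it suffices to show that
\[ \hat r(\tup v;c_1\tup w,\ldots,c_n\tup w)\in N\qquad\text{for all }\tup w\in W\text{ and }c_1,\ldots,c_n\in\Z_p. \]
Pick $\tup y\in C$ with $u(\tup y)=\tup v+\tup w$. Let $\tup z_j$ arise from $\tup x_0$ by applying the map $\tup z\mapsto m(\tup y,\tup x_0,\tup z)$ exactly $c_j$ times, so that $u(\tup z_j)=\tup v+c_j\tup w$. Both $f(\tup x_0,\tup z_1,\ldots,\tup z_n)$ and $h(\tup x_0,\tup z_1,\ldots,\tup z_n)$ are values of binary term operations at $(\tup x_0,\tup y)$, and so lie in $C$. They differ by $\hat r(\tup v;c_1\tup w,\ldots,c_n\tup w)$, which is thus in $N$.
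\end{proof}

We arrive at the main theorem of \cite{kompatscher}, with no restriction on the language.

\begin{theorem} \label{theorem:main}
Suppose that the finite Mal'tsev algebra $\algA$ has a central series $0_\algA<\rho<1_\algA$, where $|\algA/\rho|=p$ is prime and the size of the $\rho$-blocks is coprime to $p$. Then $\SMP(\algA)\in\comP$.
\end{theorem}

\begin{proof}
Let $\algA'$ be the algebra on $A$ whose basic operations are $m$ and the finitely many binary term operations of $\algA$. By Theorem \ref{theorem:wreath} and Lemma \ref{lemma:binary}, $\algA$ and $\algA'$ have the same non-empty subpowers, so $\SMP(\algA)=\SMP(\algA')$. The central series of $\algA$ is also one of its reduct $\algA'$, so Theorem \ref{theorem:coprime} applies to $\algA'$.
\end{proof}

\section{Discussion} \label{sect:discussion}

Lemma \ref{lemma:greedy} makes no assumption on the operations, and Lemma \ref{lemma:closed} only involves $m$. So Theorem \ref{theorem:coprime} remains true if only the reduct $(A,m)$ has the required central series. For example, taking $\rho=0_\algA$ shows that $\SMP(\algA)\in\comP$ for every expansion $\algA$ of a finite Abelian group by finitely many arbitrary operations.

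The averaging argument can also be iterated.

\begin{proposition}
Let $\algA$ be a finite Mal'tsev algebra in a finite language, with a central series $\alpha_0\leq\cdots\leq\alpha_s$ for which the numbers $|\algA/\alpha_{i-1}|\,/\,|\algA/\alpha_i|$ are pairwise coprime. Then $\SMP(\algA)\in\comP$. This covers all nilpotent Mal'tsev algebras of squarefree size in a finite language.
\end{proposition}

\begin{proof}
We show by induction on $s$ that all maps $z\mapsto m(x,y,z)$ are permutations of $A$, and that for every non-empty $m$-invariant $C\subseteq A^k$ we have $\overline C=C$ and $|C|$ divides $|A|^k$. The claim then follows as in Theorem \ref{theorem:coprime}.

The case $s=0$ is trivial. For $s>0$ write $\algA=\algL\otimes\algU$ with $\algU=\algA/\alpha_1$. The statement on permutations lifts from $\algU$ to $\algA$ by \eqref{eq:wreath}. Observation \ref{observation:N} holds for any $\algU$, and gives $|C|=|N|\cdot|u(C)|$, which divides $|A|^k$. The proof of Lemma \ref{lemma:closed} used the affineness of $\algU$ three times: to get $u(\tup b)\in u(C)$, to find $\sigma$, and to see that $|T|$ divides $|U|^k$. The induction hypothesis for $\algU$ provides all three. For the first, note that $g\circ u$ is separable on $A^k$ whenever $g$ is separable on $U^k$.
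\end{proof}

Without coprimality the last step of Lemma \ref{lemma:closed} is not available. However, for fixed $d$, Lemma \ref{lemma:greedy} holds with the same proof if separable maps are replaced by sums of maps that each depend on at most $d$ coordinates. A positive answer to the following question would therefore settle Willard's problem for nilpotent algebras in a finite language.

\begin{question}
Let $\algA$ be a finite nilpotent Mal'tsev algebra. Is there a $d$ such that every subpower of $\algA$ is the zero set of a sum of maps into a $\Z_{|A|}$-module, each depending on at most $d$ coordinates?
\end{question}

\end{document}
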